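# A short proof of the local limit theorem with speed of convergence for Euclidean algorithms and diophantine costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baladi and Hachemi proved a local limit theorem, with a rate, for the total cost of Euclid's algorithm on a random pair $1\le p\le q\le N$, when the cost of the digits is diophantine. We give a short self-contained proof. Its main step is the triangle inequality for two inverse branches of the Gauss map, which bounds the resolvent of the transfer operator at all nonzero frequencies at once. This one bound replaces the Dolgopyat–Baladi–Vallée estimates, the Dolgopyat–Melbourne estimates and the aperiodicity argument of the original proof.

**Résumé.** Nous donnons une preuve courte et autonome du théorème limite local avec vitesse de Baladi et Hachemi pour l'algorithme d'Euclide. L'inégalité triangulaire, appliquée à deux branches inverses de l'application de Gauss, suffit à majorer la résolvante de l'opérateur de transfert pour toutes les fréquences non nulles.

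## 1. Introduction and statement of results

Run on integers $1\le p\le q$, Euclid's algorithm produces quotients $m_1,\dots,m_P$, with $m_P\ge2$ unless $p=q$. They are the digits of the continued fraction

$$\frac pq=h_{m_1}\circ\cdots\circ h_{m_P}(0),\qquad h_m(x)=\frac1{m+x}.$$

The $h_m$ are the inverse branches of the Gauss map $T(x)=1/x-[1/x]$, and we identify each branch with its digit. Fix a *cost* $c:\mathbb Z_+^*\to\mathbb R$. For a word $w=m_1\cdots m_n$ of length $|w|=n$, write $h_w=h_{m_1}\circ\cdots\circ h_{m_n}$ and $c(w)=\sum_j c(m_j)$. The *total cost* of $(p,q)$ is $C(p,q)=c(m_1\cdots m_P)$.

Let $\Omega$ be the set of coprime pairs $1\le p\le q$, and $\Omega_N$ the subset where $q\le N$. We denote by $\mathbb P_N$, $\mathbb E_N$ and $\mathbb V_N$ the uniform probability on $\Omega_N$, its expectation and its variance. The cost has *strong moments up to order 3* if

$$\sum_{m\ge1}|c(m)|^3m^{-2+\nu}<\infty\quad\text{for some }\nu>0. \tag{1}$$

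Hensley [7] showed that the depth $P$ is asymptotically Gaussian. Baladi and Vallée [2] extended this, with the optimal speed, to costs satisfying an exponential moment condition, and they proved a local limit theorem for lattice costs. The normalising constants are given by

$$\mu(c)=\lim_{N\to\infty}\frac{\mathbb E_N(C)}{\log N},\qquad \delta(c)^2=\lim_{N\to\infty}\frac{\mathbb V_N(C)}{\log N}, \tag{2}$$

and one sets $\mathbf Q(x,N)=\mu(c)\log N+\delta(c)x\sqrt{\log N}$. Hachemi [6] obtained the local limit theorem for nonlattice costs, without a rate. Baladi and Hachemi [1] then found a rate under the following hypothesis.

**Definition** ([1], Section 2). Let $\eta\ge2$ and let $\mathcal H_0$ be a finite set of digits. The cost is *diophantine of exponent $\eta$ for $\mathcal H_0$* if some $\beta_0\ge1$ has the following property. Take any $M\ge1$, any $\beta\ge\beta_0$, and any real sequences with $|\tau_k|\to\infty$, $t_k$ bounded and $\theta_k\in[0,2\pi)$. Put $n_k=[\beta\log|\tau_k|]$. Then there are an index $k$ and a word $w$ over $\mathcal H_0$, whose fixed point $x=h_w(x)$ has minimal period $|w|\ge1$, such that

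$$\operatorname{dist}\big(n_k\tau_kc(w)+n_kt_k\log|h_w'(x)|+|w|\theta_k,\ 2\pi\mathbb Z\big)\ge M|w|\,|\tau_k|^{-\eta}. \tag{3}$$

We use this condition only through the function

$$d(\tau)=\max_{a,b\in\mathcal H_0}\Big|\sin\frac{\tau(c(a)-c(b))}2\Big|.$$

Throughout, the constants implied by $O$, $\ll$ and $\asymp$ depend only on $c$, $\mathcal H_0$ and the exponents that have been fixed.

**Lemma 1.1.** *If $c$ is diophantine of exponent $\eta$ for $\mathcal H_0$ and $\eta'>\eta$, then $d(\tau)\gg\min(|\tau|,|\tau|^{-\eta'})$ for all real $\tau\neq0$. In particular, $\mathcal H_0$ has at least two elements.*

Our aim is a short proof of Theorem 1.9 of [1], which we state with explicit exponents.

**Theorem 1.2.** *Let $c$ be diophantine of exponent $\eta$ for $\mathcal H_0$, with strong moments up to order 3. Then the limits (2) exist, $\delta(c)>0$, and the following hold.*

*(i) If $0<\varepsilon<1/(2\eta)$ and $J$ is a compact interval, there is $M_J$ such that, for all $x\in\mathbb R$ and $N\ge2$,*

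$$\Big|\sqrt{\log N}\;\mathbb P_N\big(C-\mathbf Q(x,N)\in J\big)-|J|\frac{e^{-x^2/2}}{\delta(c)\sqrt{2\pi}}\Big|\le\frac{M_J}{(\log N)^{\varepsilon}}.$$

*(ii) If $r>2\eta+1$ is an integer and $\psi\in C^r(\mathbb R)$ has compact support, there is $M_\psi$ such that, for all $x\in\mathbb R$ and $N\ge2$,*

$$\Big|\sqrt{\log N}\;\mathbb E_N\big(\psi(C-\mathbf Q(x,N))\big)-\frac{e^{-x^2/2}}{\delta(c)\sqrt{2\pi}}\int\psi(y)\,dy\Big|\le\frac{M_\psi}{\sqrt{\log N}}.$$

**Remark 1.3.** The ranges in [1], Remark 1.10, are $\varepsilon<1/(2\alpha)$ and $r>\alpha+1$, where $\alpha>2\eta$ depends on $\mathcal H_0$. So the shorter proof loses nothing in the exponents.

As in earlier work, the problem is to bound the resolvent of a transfer operator with two frequencies: $t$, dual to $\log q$, and $\tau$, dual to $C$. Away from the origin, [1] uses three different arguments:

- for large $|t|$, Theorem 2 of [2], which adapts Dolgopyat's method for exponential mixing [4];
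- for bounded $t$ and $\tau$, an aperiodicity result of [2];
- for bounded $t$ and large $|\tau|$, the approximate eigenfunctions of Dolgopyat [5] and Melbourne [9].

Two smoothed probabilistic models then lead back to $\mathbb P_N$.

Vallée [14] later showed that a diophantine condition on the cost alone is enough, by an argument that builds on the proof in [1]. Bettin and Drappeau [3] extended the estimates of [2] to much more general costs. Morris [11] gave a short proof of the central limit theorem for bounded costs which avoids Dolgopyat's estimates, but it yields neither a rate nor a local theorem.

Our simplification rests on two observations. First, the two digits which realise $d(\tau)$ also detect $t$, because their relative phase moves with speed $\asymp|t|$ along $[0,1]$. One computation therefore covers every $(t,\tau)\ne(0,0)$, and it also implies $\delta(c)>0$. Second, the theorem does not need a pole-free strip. A region of logarithmic width suffices, as in the prime number theorem, and for this it is enough to gain a constant factor in $O(\log|t|)$ iterations. We give up the power savings in $N$ of [2, 3], which play no role in Theorem 1.2.

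Several devices are borrowed. The $t$-dependent norm, the idea of comparing two branches, and the passage from an integral bound to a uniform bound are Dolgopyat's [4, 5]. That a locally constant cost does not disturb the oscillation in $t$ was exploited in [2]. The link between Dirichlet series and resolvents is Vallée's [13]. None of the estimates of these papers is used in the proof of Theorem 1.2, which needs only textbook analysis, the usual formulas for convergents, and the truncated Perron formula.

Section 2 contains the resolvent bound and the proof of Lemma 1.1. Section 3 converts the bound into estimates for $\mathbb E_N(e^{i\tau C})$, and Section 4 concludes by Fourier inversion. The Appendix treats the centered and odd algorithms. From now on, $c$ satisfies the hypotheses of Theorem 1.2.

## 2. A two-branch estimate for $\mathbf H_{\sigma+it,\tau}$

Let $I=[0,1]$. For a word $w$ of length $n\ge1$, let $q_w$ be the denominator of $h_w(0)$. By the recurrences for convergents (see [8], Chapter 1), $q_w^2\ge2^{n-1}$, and $h_w$ is a Möbius map of determinant $\pm1$ with denominator $q_w(1+y_wx)$, where $y_w\in[0,1]$. Hence, for $x\in I$ and any digit $m$,

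$$|h_w'(x)|=\frac1{q_w^2(1+y_wx)^2}\le2^{1-n},\qquad |h_{wm}'(x)|=\frac1{q_w^2(m+x+y_w)^2}. \tag{4}$$

Put $g(x)=1+x$ and $\pi_w=|h_w'|\,g/(g\circ h_w)$. For a single digit,

$$\pi_m(x)=\frac{1+x}{(m+x)(m+1+x)}=\frac{1+x}{m+x}-\frac{1+x}{m+1+x}.$$

These weights add up to 1, so the chain rule and (4) give

$$\pi_{wv}=(\pi_w\circ h_v)\,\pi_v,\qquad\sum_{|w|=n}\pi_w=1,\qquad\pi_w\asymp q_w^{-2}. \tag{5}$$

For $z=\sigma+it$ with $\sigma>-1$, and real $\tau$, define the transfer operator

$$\mathbf H_{z,\tau}u(x)=\sum_{m\ge1}\pi_m(x)\,(m+x)^{-z}e^{i\tau c(m)}u(h_m(x)).$$

Its iterates are

$$\mathbf H_{z,\tau}^nu=\sum_{|w|=n}\pi_w\,|h_w'|^{z/2}e^{i\tau c(w)}\,u\circ h_w. \tag{6}$$

Write $\mathbf H=\mathbf H_{0,0}$, and let $\mu_1$ be the Gauss measure $dx/((1+x)\log2)$. Then $\mathbf H1=1$, and a change of variables gives $\mu_1(\mathbf Hu)=\mu_1(u)$. The operators act on Lipschitz functions $u:I\to\mathbb C$, with the equivalent norms

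$$\|u\|_{(t)}=\max\Big\{\|u\|_\infty,\ \frac{\operatorname{Lip}(u)}{4(1+|t|)}\Big\}.$$

Here is the key estimate.

**Proposition 2.1.** *For $(t,\tau)\ne(0,0)$, put*

$$\Delta=\max\{\min(1,|t|),\,d(\tau)\}\in(0,1],\qquad B=\frac1{\Delta^2}\log\frac{2+|t|}{\Delta}.$$

*There is a constant $\kappa_0>0$ such that, if $|\sigma|\le\kappa_0/B$, then $\mathrm{Id}-\mathbf H_{\sigma+it,\tau}$ is invertible and*

$$\|(\mathrm{Id}-\mathbf H_{\sigma+it,\tau})^{-1}\|_{(t)}\ll B.$$

We first prove three classical facts. The second is the Gauss–Kuzmin–Lévy theorem, obtained in the manner of Szüsz [12] (see also [8]).

**Lemma 2.2.**

*(a) If $\|u\|_{(t)}\le1$, then $\|\mathbf H_{it,\tau}u\|_\infty\le1$ and $\operatorname{Lip}(\mathbf H_{it,\tau}u)\le\frac78\cdot4(1+|t|)$. In particular $\|\mathbf H_{it,\tau}\|_{(t)}\le1$.*

*(b) $\|\mathbf H^nu-\mu_1(u)\|_\infty\le\operatorname{Lip}(\mathbf H^nu)\le(7/8)^n\operatorname{Lip}(u)$.*

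*(c) For $|\sigma|<\sigma_0:=\min(\nu,1/2)$, the operator $\mathbf H_{z,\tau}$ is a $C^3$ function of $(z,\tau)$, holomorphic in $z$, and $\|\partial_z\mathbf H_{z,\tau}\|_{(t)}\ll1$.*

**Proof.** (a) Since $\pi_1\le1/2$, we have $\sum_m\pi_m|h_m'|\le\pi_1+(1-\pi_1)/4\le5/8$. Also

$$\Big|\frac{\pi_m'}{\pi_m}\Big|=\Big|\frac1{1+x}-\frac1{m+x}-\frac1{m+1+x}\Big|\le1.$$

Differentiating almost everywhere, we get $\operatorname{Lip}(\mathbf H_{it,\tau}u)\le(1+|t|)\|u\|_\infty+\frac58\operatorname{Lip}(u)$. The bound on the supremum follows from (5).

(b) We have $\sum_{m\ge k}\pi_m'(x)=(k-1)/(k+x)^2\in[0,1/4]$. Summation by parts gives

$$\Big|\sum_m\pi_m'\;u\circ h_m\Big|\le\frac14\sum_{k\ge2}|u\circ h_k-u\circ h_{k-1}|\le\frac14\operatorname{Lip}(u).$$

So $\operatorname{Lip}(\mathbf Hu)\le(\frac14+\frac58)\operatorname{Lip}(u)$. The first inequality holds because $\mu_1(\mathbf H^nu)=\mu_1(u)$.

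(c) The $m$th term of $\mathbf H_{z,\tau}$ has the form $u\mapsto W\cdot u\circ h_m$, and such an operator has norm at most $2\|W\|_{(t)}$. A derivative in $z$ or $\tau$ multiplies $W$ by $-\log(m+x)$ or $ic(m)$. So the derivatives of order at most 3 of this term have norm $\ll m^{-2+\sigma_0}(\log^3(2m)+|c(m)|^3)$, which is summable by (1). $\square$

**Proof of Proposition 2.1.** Choose digits $a\ne b$ in $\mathcal H_0$ which realise $d(\tau)$. Let $\|u\|_{(t)}\le1$ and $n\ge1$.

*Step 1: the triangle inequality.* By (4) and (6),

$$\mathbf H_{it,\tau}^{n+1}u(x)=\sum_{|w|=n}q_w^{-it}e^{i\tau c(w)}\sum_m\pi_{wm}(x)\,e^{i\tau c(m)}(m+x+y_w)^{-it}\,u(h_w(h_m(x))).$$

Replace the last factor by $u(h_w(0))$, which does not depend on $m$ and has modulus at most 1. The total error is at most $2^{1-n}\operatorname{Lip}(u)$. The phases of the terms $m=a$ and $m=b$ now differ by

$$2\phi_w(x)=\tau(c(a)-c(b))-t\log\frac{a+x+y_w}{b+x+y_w}.$$

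By (5), both terms have weight at least $\kappa_1\pi_w(0)$, for a constant $\kappa_1>0$. Two unit vectors at angle $2\phi$ have a sum of length $2|\cos\phi|\le2-\sin^2\phi$. Apply this to the portion $\kappa_1\pi_w(0)$ of the two weights, and bound everything else trivially. We obtain

$$|\mathbf H_{it,\tau}^{n+1}u(x)|\le1-\kappa_1\sum_{|w|=n}\pi_w(0)\sin^2\phi_w(x)+8(1+|t|)2^{-n}. \tag{7}$$

*Step 2: averaging over $x$.* We claim that, uniformly in $w$,

$$\int_0^1\sin^2\phi_w(x)\,dx\gg\Delta^2. \tag{8}$$

Indeed,

$$2\phi_w'(x)=\frac{t(a-b)}{(a+x+y_w)(b+x+y_w)}.$$

For $t\neq0$, the function $\phi_w$ is thus monotone with $|\phi_w'|\asymp|t|$, and its image is an interval of length $l\asymp|t|$. The integral of $\sin^2$ over such an interval is at least $(l-|\sin l|)/2\gg l\min(1,l^2)$. Changing variables, we see that the integral in (8) is $\gg\min(1,t^2)$. Moreover, for all $t$ and $x$, the definition of $\phi_w$ gives

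$$d(\tau)\le|\sin\phi_w(x)|+O(\min(1,|t|)).$$

Squaring and integrating shows that the integral is also $\gg d(\tau)^2$. This proves (8).

*Step 3: from the average to the norm.* Let $v=|\mathbf H_{it,\tau}^{n+1}u|$. By (5), (7) and (8), there is a constant $\kappa\in(0,1/8]$ with

$$\mu_1(v)\le1-2\kappa\Delta^2+8(1+|t|)2^{-n}.$$

Lemma 2.2(a) gives $\operatorname{Lip}(v)\le4(1+|t|)$, so by Lemma 2.2(b),

$$|\mathbf H_{it,\tau}^{2n+1}u|\le\mathbf H^nv\le1-2\kappa\Delta^2+12(1+|t|)(7/8)^n.$$

The last term is at most $\kappa\Delta^2$ for some $n\ll\log((2+|t|)/\Delta)$. The Lipschitz part of the norm is at most $7/8$ by Lemma 2.2(a), and so $\|\mathbf H_{it,\tau}^{2n+1}\|_{(t)}\le1-\kappa\Delta^2$. Therefore

$$\sum_{j\ge0}\|\mathbf H_{it,\tau}^j\|_{(t)}\le\frac{2n+1}{\kappa\Delta^2}\ll B,$$

which settles the case $\sigma=0$. Finally, $\|\mathbf H_{\sigma+it,\tau}-\mathbf H_{it,\tau}\|_{(t)}\ll|\sigma|$ by Lemma 2.2(c). If $|\sigma|\le\kappa_0/B$ with $\kappa_0$ small, this perturbation preserves invertibility and at most doubles the norm of the inverse. $\square$

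We close the section with the lemma from the Introduction.

**Proof of Lemma 1.1.** Suppose that $d(\tau_k)<|\tau_k|^{-\eta'}$ along a sequence with $2\le|\tau_k|\to\infty$. Fix $a\in\mathcal H_0$, and take $M=1$, $\beta=\beta_0$, $t_k=0$ and $\theta_k\equiv-n_k\tau_kc(a)$ modulo $2\pi$. For each $m\in\mathcal H_0$, the number $\tau_k(c(m)-c(a))$ lies within $\pi d(\tau_k)$ of $2\pi\mathbb Z$. So the left side of (3) is at most $\pi|w|n_k|\tau_k|^{-\eta'}$. After we discard finitely many $k$, inequality (3) fails for every $k$ and $w$, a contradiction.

Hence there is $\tau_1$ such that $d(\tau)\ge|\tau|^{-\eta'}$ for $|\tau|\ge\tau_1$. If $0<|\tau|<\tau_1$, choose an integer $j$ with $j|\tau|\in[\tau_1,2\tau_1]$. Since $|\sin j\phi|\le j|\sin\phi|$, we get $d(\tau)\ge d(j\tau)/j\gg|\tau|$. $\square$

## 3. Bounds on the characteristic function $\mathbb E_N(e^{i\tau C})$

Consider the Dirichlet series

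$$S(z,\tau)=\sum_{(p,q)\in\Omega}q^{-2-z}e^{i\tau C(p,q)},\qquad\sigma>0.$$

The expansions of the elements of $\Omega$ are exactly the nonempty words, except those of the form $w1$ with $w$ nonempty. By (6), the sum of $q_w^{-2-z}e^{i\tau c(w)}$ over $|w|=n$ is $\mathbf H_{z,\tau}^ng(0)$. The corresponding sum over the words $w1$ is the term $m=1$ of $\mathbf H_{z,\tau}(\mathbf H_{z,\tau}^ng)(0)$, namely $\frac12e^{i\tau c(1)}\mathbf H_{z,\tau}^ng(1)$. For $\sigma>0$, the powers $\mathbf H_{z,\tau}^n$ decay exponentially in the supremum norm, by (4)–(6). Summing over $n\ge1$ gives

$$S(z,\tau)=F_\tau\big((\mathrm{Id}-\mathbf H_{z,\tau})^{-1}g-g\big),\qquad F_\tau(u)=u(0)-\tfrac12e^{i\tau c(1)}u(1). \tag{9}$$

This formula extends $S(\cdot,\tau)$ holomorphically to the part of the strip $|\sigma|<\sigma_0$ where $\mathrm{Id}-\mathbf H_{z,\tau}$ is invertible on Lipschitz functions. In the region of Proposition 2.1, it gives $|S|\ll B$. Near the origin there is a pole.

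**Lemma 3.1.** *There is $\rho>0$ such that, for $\tau$ near $0$, the function $S(\cdot,\tau)$ is holomorphic in $|z|<2\rho$ except for a simple pole $\omega(\tau)$, and $|S(z,\tau)|\ll|z-\omega(\tau)|^{-1}$ there. The function $\omega$ is $C^3$, with $\omega(0)=0$. The residue $R(\tau)$ is $C^2$, with $R(0)>0$. Moreover, $\omega(-\tau)=\overline{\omega(\tau)}$ and $R(-\tau)=\overline{R(\tau)}$.*

**Proof.** Let $\mathbf Pu=\mu_1(u)1$. By Lemma 2.2(b), $(\mathbf H-\mathbf P)^n=\mathbf H^n-\mathbf P$ decays exponentially. So $\mathbf G=(\mathrm{Id}-\mathbf H_{z,\tau}+\mathbf P)^{-1}$ exists for $(z,\tau)$ near $(0,0)$, where it is $C^3$ and holomorphic in $z$. The equation $(\mathrm{Id}-\mathbf H_{z,\tau})U=u$ is equivalent to $U=\mathbf Gu+\mu_1(U)\mathbf G1$. Hence

$$(\mathrm{Id}-\mathbf H_{z,\tau})^{-1}u=\mathbf Gu+\frac{\mu_1(\mathbf Gu)}{D}\,\mathbf G1\qquad\text{whenever }D:=1-\mu_1(\mathbf G1)\ne0. \tag{10}$$

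At the origin, $\mathbf G1=1$ and $\mu_1\circ\mathbf G=\mu_1$. Since $\partial_z\mathbf G=\mathbf G(\partial_z\mathbf H_{z,\tau})\mathbf G$, we find

$$D(0,0)=0,\qquad\partial_zD(0,0)=\int\sum_m\pi_m(x)\log(m+x)\,d\mu_1(x)>0.$$

The implicit function theorem gives a $C^3$ function $\omega$ with $\omega(0)=0$ and $|D(z,\tau)|\asymp|z-\omega(\tau)|$ near the origin. By (9) and (10), the bound on $S$ follows, and $R(\tau)$ is the value of $\mu_1(\mathbf Gg)F_\tau(\mathbf G1)/\partial_zD$ at $(\omega(\tau),\tau)$. This is $C^2$, and it is positive at $\tau=0$ because $F_0(1)=1/2$. The symmetries follow from $S(\bar z,-\tau)=\overline{S(z,\tau)}$. $\square$

From now on $L=\log N$, and we fix $\gamma\in(0,1/(2\eta))$. We may assume that $N$ is large, since bounded $N$ are covered by increasing $M_J$ and $M_\psi$. Put

$$E(\tau)=\frac{2R(\tau)}{R(0)(2+\omega(\tau))}.$$

This function is $C^2$ near $0$, with $E(0)=1$ and $E(-\tau)=\overline{E(\tau)}$.

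**Proposition 3.2.** *Uniformly in $\tau$,*

$$\mathbb E_N(e^{i\tau C})=E(\tau)N^{\omega(\tau)}+O(L^{-8})\qquad\text{if }|\tau|\le L^{-1/3}, \tag{11}$$

$$\mathbb E_N(e^{i\tau C})=O(L^{-8})\qquad\text{if }L^{-1/3}\le|\tau|\le L^\gamma. \tag{12}$$

**Proof.** For coefficients with $|a_q|\le q$, and $V\ge1$, the truncated Perron formula ([10], Theorem 5.2 and Corollary 5.3) reads

$$\frac1{N^2}\sum_{q\le N}a_q=\frac1{2\pi i}\int_{1/L-iV}^{1/L+iV}\Big(\sum_q\frac{a_q}{q^{2+z}}\Big)\frac{N^z}{2+z}\,dz+O\Big(\frac LV+\frac1N\Big).$$

Apply it to $S(z,\tau)$ with $V=L^9$. The path of integration is the right side of the rectangle

$$\mathcal U=\{-L^{-\lambda}\le\sigma\le1/L,\ |t|\le L^9\}.$$

In each case we choose $\lambda\in(0,1)$ so that $|S|\ll L$ on the other three sides.

For (12), fix $\eta'>\eta$ and $\lambda$ with $\max(2/3,\,2\gamma\eta')<\lambda<1$. Lemma 1.1 gives $\Delta\gg\min(L^{-1/3},L^{-\gamma\eta'})$, so $B=o(L^\lambda)$ uniformly on $\mathcal U$. By Proposition 2.1, $S$ is holomorphic and $O(L)$ on all of $\mathcal U$.

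For (11), take $\lambda=1/4$. Where $|t|\ge\rho$, Proposition 2.1 applies with $B\ll\log L$. Where $|t|\le\rho$, Lemma 3.1 applies. We have $|\omega(\tau)|\ll L^{-1/3}=o(L^{-1/4})$, and $\Re\omega(\tau)\le0$ because the series $S$ converges for $\sigma>0$. So the only pole $\omega(\tau)$ is interior to $\mathcal U$, and $|S|\ll L^{1/4}$ on the three sides.

In both cases the horizontal sides contribute $O(L^{-8})$, and the left side contributes $O(L^{10}\exp(-L^{1-\lambda}))$. By the residue theorem, $N^{-2}\sum_{\Omega_N}e^{i\tau C}$ is $O(L^{-8})$ in the range of (12), and it equals

$$\frac{R(\tau)N^{\omega(\tau)}}{2+\omega(\tau)}+O(L^{-8})$$

in the range of (11). In particular $N^{-2}|\Omega_N|=R(0)/2+O(L^{-8})$. Dividing gives both claims. $\square$

We next identify the Taylor coefficients of $\omega$ with the constants (2).

**Lemma 3.3.** *We have $\omega(\tau)=i\mu\tau-\delta^2\tau^2/2+O(|\tau|^3)$, with $\mu\in\mathbb R$ and $\delta>0$. Moreover, $\mathbb E_N(C)=\mu L+O(1)$ and $\mathbb V_N(C)=\delta^2L+O(1)$, so that $\mu=\mu(c)$ and $\delta=\delta(c)$.*

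**Proof.** By Lemma 3.1, the expansion holds with real coefficients $\mu$ and $\delta^2$. At $\tau=L^{-1/3}$, both (11) and (12) apply. Hence $\exp(-\delta^2L^{1/3}/2)\asymp|N^{\omega(\tau)}|\to0$, which forces $\delta^2>0$.

For the moments we need a crude bound on $\mathbb E_N(|C|^3)$. A pair in $\Omega_N$ with expansion $w=m_1\cdots m_n$ has $n\ll L$, and its probability is $\ll N^{-2}\le q_w^{-2}\ll\pi_w(0)$. By (5) and (1), for each $j\le n$,

$$\sum_{|w|=n}\pi_w(0)|c(m_j)|^3\le\sum_m\|\pi_m\|_\infty|c(m)|^3\ll1.$$

Since $|c(w)|^3\le n^2\sum_j|c(m_j)|^3$, we get $\mathbb E_N(|C|^3)\ll\sum_{n\ll L}n^3\ll L^4$.

Now let $Z=C-\mu L$ and $\tau=L^{-4}$. Evaluating $\mathbb E_N(e^{i\tau Z})$ once by Taylor's formula and once by (11) gives

$$1+i\tau\,\mathbb E_N(Z)-\tfrac12\tau^2\,\mathbb E_N(Z^2)=1+E'(0)\tau-\tfrac12\delta^2L\tau^2+O(\tau^2).$$

The number $E'(0)$ is purely imaginary. Taking imaginary and real parts, we obtain $\mathbb E_N(Z)=O(1)$ and $\mathbb E_N(Z^2)=\delta^2L+O(1)$. $\square$

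**Corollary 3.4.** *We have*

$$\int_{|\tau|\le L^\gamma}\big|\mathbb E_N(e^{i\tau C})-e^{i\mu L\tau-\delta^2L\tau^2/2}\big|\,d\tau\ll\frac1L.$$

**Proof.** If $|\tau|\le L^{-1/3}$, then $L|\tau|^3\le1$. By (11) and Lemma 3.3, the integrand is then $\ll(|\tau|+L|\tau|^3)e^{-\delta^2L\tau^2/2}+L^{-8}$, and its integral over this range is $O(1/L)$. In the remaining range the integrand is $O(L^{-8})$, by (12). $\square$

## 4. Proof of Theorem 1.2

The claims about (2) are in Lemma 3.3. Write $\mathbf Q=\mathbf Q(x,N)$, and let $Y$ be a Gaussian variable with mean $\mu L$ and variance $\delta^2L$. The density $f$ of $Y-\mathbf Q$ satisfies, uniformly in $x$,

$$\sqrt L\,f(0)=\frac{e^{-x^2/2}}{\delta\sqrt{2\pi}},\qquad|f(y)-f(0)|\ll\frac{|y|}L. \tag{13}$$

Fix an integer $k\ge2$. Let $\psi\in C^k(\mathbb R)$ have compact support, and put $\hat\psi(\tau)=\int e^{-i\tau y}\psi(y)\,dy$. By Fourier inversion,

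$$\mathbb E_N(\psi(C-\mathbf Q))-\int\psi f\,dy=\frac1{2\pi}\int\hat\psi(\tau)e^{-i\tau\mathbf Q}\big(\mathbb E_N(e^{i\tau C})-e^{i\mu L\tau-\delta^2L\tau^2/2}\big)\,d\tau.$$

For $|\tau|\le L^\gamma$, use $|\hat\psi|\le\int|\psi|$ and Corollary 3.4. For $|\tau|>L^\gamma$, use $|\hat\psi(\tau)|\le|\tau|^{-k}\int|\psi^{(k)}|$ and bound both characteristic functions by 1. Together with (13), this gives, uniformly in $x$ and $\psi$,

$$\Big|\sqrt L\,\mathbb E_N(\psi(C-\mathbf Q))-\frac{e^{-x^2/2}}{\delta\sqrt{2\pi}}\int\psi\,dy\Big|\ll\frac1{\sqrt L}\Big(\int(1+|y|)|\psi|\,dy+L^{1-\gamma(k-1)}\int|\psi^{(k)}|\,dy\Big). \tag{14}$$

### 4.1. Smooth observables

If $r>2\eta+1$, we may take $k=r$ and $\gamma=1/(r-1)$. Then (14) is claim (ii).

### 4.2. Intervals

Given $0<\varepsilon<1/(2\eta)$, choose $\gamma\in(\varepsilon,1/(2\eta))$, and then $k$ with $(\gamma-\varepsilon)(k-1)\ge1$. Write $J=[a,b]$ and $\xi=L^{-\varepsilon}$. Fix a smooth probability density $\varphi$ supported in $[-1,1]$. Let $\psi^+$ and $\psi^-$ be the convolutions of $\xi^{-1}\varphi(\cdot/\xi)$ with the indicator functions of $[a-\xi,b+\xi]$ and $[a+\xi,b-\xi]$, the second interval being possibly empty. If $\chi_J$ is the indicator function of $J$, then

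$$\psi^-\le\chi_J\le\psi^+,\qquad\Big|\int\psi^\pm\,dy-|J|\Big|\le2\xi,\qquad\int|(\psi^\pm)^{(k)}|\,dy\ll\xi^{1-k}=L^{\varepsilon(k-1)}.$$

For $\psi=\psi^\pm$, the right side of (14) is therefore $O_J(L^{-1/2})$. So $\sqrt L\,\mathbb P_N(C-\mathbf Q\in J)$ lies between two quantities of the form

$$|J|\frac{e^{-x^2/2}}{\delta\sqrt{2\pi}}+O_J(L^{-\varepsilon}+L^{-1/2}).$$

As $\varepsilon<1/2$, this is claim (i). $\square$

**Remark 4.1.** If the coprimality condition is dropped, $S$ is multiplied by $\zeta(2+z)$, which is holomorphic, bounded and nonzero for $\sigma\ge-1/2$. The coefficients are still bounded by $q$. So Proposition 3.2 holds with the same $\omega$ and another $E$, and claims (i) and (ii) follow with the same $\mu(c)$ and $\delta(c)$.

## Appendix. The centered and odd algorithms

Baladi and Hachemi note that their theorem also holds for two variants of Euclid's algorithm. The proof above extends to both.

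The letters are now pairs $e=(m,\epsilon)$ with $\epsilon=\pm1$, cost $c(m)$ and branch $h_e(x)=1/(m+\epsilon x)$. For the centered algorithm, $I=[0,1/2]$ and $m\ge m_0=2$. For the odd algorithm, $I=[0,1]$ and $m\ge m_0=1$ is odd. In both cases the letter $(m_0,-1)$ is excluded, ties in the division go to the larger quotient, and the inputs satisfy $p/q\in I$.

We quote the following classical facts about the two unweighted systems ([2], Figure 1, Section 2.2 and Proposition 0(2)–(3)):

- $|h_w'|\ll\vartheta^{|w|}$ for some $\vartheta<1$, and $|h_w''|\ll|h_w'|$;
- there is an invariant probability $\mu_1$ with a smooth positive density $f_1$;
- on $C^1(I)$, the operator $u\mapsto\sum_e|h_e'|\,u\circ h_e$ has the simple eigenvalue 1, and the rest of its spectrum lies in a disc of radius less than 1.

Define $\pi_w$ as before, with $g=f_1(0)/f_1$, and define $\mathbf H_{z,\tau}$ by (6). In (4), $m+x$ becomes $m+\epsilon x$ and $2^{1-n}$ becomes $O(\vartheta^n)$. The number $y_w$ may be negative, but bounded distortion gives $1+y_wx\asymp1$ on $I$, so (5) persists. Three points remain to be checked.

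*Lemma 2.2.* We have $|\pi_e'|\ll\pi_e$. Also $\sup_I\sum_e\pi_e|h_e'|<1$, since $|h_e'|\le1$ always and $|h_e'|\le1/4$ for $m\ge3$. So (a) holds with other constants in place of $4$ and $7/8$. Part (b) is needed only as exponential decay of $\mathbf H^n-\mathbf P$ in the Lipschitz norm. This follows from the spectral gap, on approximating a Lipschitz function uniformly by $C^1$ functions with the same bounds. Part (c) is unchanged.

*Proposition 2.1.* For distinct letters $(a,\epsilon)$ and $(b,\epsilon')$ of $\mathcal H_0$,

$$2\phi_w'(x)=-t\Big(\frac{\epsilon}{a+\epsilon x+y_w}-\frac{\epsilon'}{b+\epsilon'x+y_w}\Big).$$

The first denominator equals $(a+\epsilon x)(1+y_wh_{(a,\epsilon)}(x))$, so it is positive and $\asymp1$. The same holds for the second. If $\epsilon=\epsilon'$, they differ by $a-b\ne0$. If $\epsilon\ne\epsilon'$, the two terms add up. In either case $|\phi_w'|\asymp|t|$, and Step 2 applies.

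*Formula (9).* The expansions of rationals are the words whose last letter has sign $+1$, except those ending in $(m,+1)(m_0,+1)$ for some $m$. Let $\mathbf H^+_{z,\tau}$ be the part of $\mathbf H_{z,\tau}$ with $\epsilon=+1$, and $\mathbf H^*_{z,\tau}$ the single term $(m_0,+1)$. Then

$$S(z,\tau)=F_{z,\tau}\big((\mathrm{Id}-\mathbf H_{z,\tau})^{-1}g\big),\qquad F_{z,\tau}(u)=\big((\mathrm{Id}-\mathbf H^*_{z,\tau})\mathbf H^+_{z,\tau}u\big)(0).$$

For $|\sigma|<\sigma_0$, the functional $F_{z,\tau}$ is $C^3$, holomorphic in $z$, and uniformly bounded for the supremum norm. Finally $R(0)>0$, because $S(\sigma,0)\to+\infty$ as $\sigma\downarrow0$.

The rest of the argument is unchanged, and Theorem 1.2 holds for both algorithms.
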